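\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hg}{\hat{\mathfrak{g}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\ord}{ord}
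\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{Dispersive super bi-Hamiltonian systems are integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Magri's theorem derives the integrability of a bi-Hamiltonian system from the assumption that a recursion can be continued indefinitely. We remove this assumption. An evolution system of order at least two with invertible separant, in any number of even and odd variables, has infinitely many local integrals of motion in involution as soon as it is Hamiltonian for two compatible brackets spanning a nondegenerate pencil. One of the brackets may be nonlocal. The theorem applies in particular to supersymmetric Poisson vertex algebras. No Lax operator is assumed: its role is taken by a finite dimensional Lie superalgebra attached to the pencil.
\end{abstract}

\maketitle

\section{Introduction}

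In \cite{Mag}, Magri explained the integrability of the KdV equation by writing it in Hamiltonian form in two ways,
\begin{equation}\label{system}
\frac{du}{dt}=F=H\,\delta g_0=K\,\delta g_1 .
\end{equation}
Here $H$ and $K$ are compatible Poisson structures and $\delta$ is the variational derivative. If the Lenard--Magri recursion
\begin{equation}\label{LM}
K\,\delta g_{k+1}=H\,\delta g_k
\end{equation}
can be solved for all $k$, and its solutions span an infinite dimensional space, then \eqref{system} has infinitely many integrals of motion in involution. These are hypotheses of the theorem, see \cite[Theorem 7.24]{Olv}. Whether the bi-Hamiltonian property alone forces integrability is an old question; it is the title of \cite{Kup}.

\vskip 2mm
The known answers need further input. The criteria of \cite{Dor,BDK,DK} impose orthogonality conditions on the first terms of \eqref{LM}. Those of \cite{Ser,Wan,Car} concern weakly nonlocal operators, with conditions on their nonlocal terms. De Sole, Kac and Turhan \cite{DKT} treat strongly skew-adjoint operators, subject to a verification on Casimirs, and point out that no universal technique is available. The other approach starts from a Lax operator \cite{DS,DJKV}. Carpentier and Suh \cite{CS} followed it for supersymmetric Poisson vertex algebras (SUSY PVAs). They obtain bi-Hamiltonian hierarchies from an odd element $\Lambda$ of a loop superalgebra with $\ad\Lambda^2$ semisimple, and check the independence of the integrals in an example.

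\vskip 2mm
In this paper we deduce integrability from the two brackets and the leading terms of the equation. Let $u=(u_1,\dots,u_\ell)$ consist of even and odd variables. We work in a superalgebra $\cV$ of functions of $u,u',u'',\dots$, for instance the algebraic ones. The \emph{body} $\bar a$ of a function or an operator $a$ is obtained by setting the odd variables to zero. Throughout, $K$ is local and $H$ is local or rational. The \emph{pencil} they span is \emph{nondegenerate} if $a\bar H+b\bar K$ is an invertible pseudodifferential operator for all $(a,b)\in\C^2\setminus\{0\}$. It has \emph{fixed poles} if the coefficients of $(\bar H+z\bar K)^{-1}$, which are rational in $z$, have poles only at constant values of $z$.

The \emph{separant} of $F$ is the matrix of leading coefficients of the body of its linearization. We call $F$ \emph{dispersive} if the order of $d^ku/dt^k$ exceeds $k$ by an unbounded amount. This holds when $F$ has order at least two and a non-nilpotent separant. See Definition \ref{def:sep}, where weights are allowed.

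\begin{theorem}\label{main}
Let the system \eqref{system} be bi-Hamiltonian for a nondegenerate pencil. Assume one of the following:
\begin{enumerate}
\item[(i)] $F$ has an invertible separant of order $n\ge2$;
\item[(ii)] $F$ is dispersive and the pencil has fixed poles.
\end{enumerate}
Then there are even densities $h_1,h_2,\ldots\in\cV$ such that the $\int h_k$ are integrals of motion, in involution for both brackets. The flows $K\delta h_k$ are bi-Hamiltonian and linearly independent, and they commute with $F$ and with each other.
\end{theorem}

Some nondegeneracy is needed, since every Hamiltonian system has the form \eqref{system} with $H=2K$. For one even variable this is all that is excluded.

\begin{corollary}
A scalar evolution equation $u_t=F(u,\dots,u^{(n)})$ of order $n\ge2$ is integrable if it is Hamiltonian for two linearly independent compatible Poisson structures, one of them local.
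\end{corollary}

For SUSY PVAs we obtain polynomial and supersymmetric integrals, as the definition of integrability in \cite{CS} requires. Let $\cP$ be the superalgebra of differential polynomials in finitely many superfields $\phi_j$, with odd derivation $D$. We use the components $u=(\phi_j,D\phi_j)$ and $\partial=D^2$.

\begin{theorem}\label{susy}
Suppose that $\cP$ carries two compatible SUSY PVA brackets inducing a nondegenerate pencil. Consider an even flow which is super Hamiltonian for both, and has a separant of order $n\ge2$ with determinant in $\C^\times$. Then it has infinitely many integrals of motion in $\cP/D\cP$, in involution for both brackets and with linearly independent flows.
\end{theorem}

The recursion \eqref{LM} can stop under these hypotheses (Example \ref{ex:linear}). We solve it modulo a finite dimensional space, which turns out to be enough. In Section \ref{sec:algebroid} we attach to the pencil a Lie algebroid depending on a parameter $z$, with a finite dimensional isotropy superalgebra carrying an invariant form. In Section \ref{sec:disp} we show that dispersion forces this superalgebra to have a nontrivial grading. In Section \ref{sec:forms} we turn gradings into closed $2$-forms. Two such forms differ by an exact one, and its primitive is the generating series of the integrals (Section \ref{sec:hier}).

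\vskip 2mm
The algebroid prolongs the bracket of covectors of \cite{Dor}; related structures appear in \cite{BD,KL,Car}, and kernels of finite dimensional pencils are used as Lie algebras in \cite{BI}. Section \ref{sec:disp} replaces the dressing of \cite{DS} and uses Turrittin's formal splitting \cite{Tur}. The $2$-forms extend the cocycles of double extensions \cite{MR}. Invertibility of the separant was used in \cite{KKV} to show that compatibility is automatic. We do not treat first order systems or degenerate pencils. In particular, the $\mathfrak{osp}(2|2)$ example of \cite{CS}, whose second bracket is degenerate, is not covered.

\section{Poisson pencils and super Hamiltonian systems}

\subsection{Differential functions}
Let $\cP$ be the superalgebra of polynomials in the $u_i^{(m)}$, $m\ge0$. Fix an algebraically closed field $\cV_0\supset\C$ containing the even $u_i^{(m)}$, to which the corresponding partial derivatives extend as commuting derivations. We assume that each element is killed by almost all of them, and that their common kernel is $\C$. The basic example is the field of algebraic functions. Let $\cV$ be the exterior algebra over $\cV_0$ on the odd $u_i^{(m)}$. The degree in these variables is called the \emph{odd degree}.

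We write multilinear formulas for even arguments. The signs for odd arguments follow by adjoining odd constants. The letter $C$ denotes constants independent of the running indices.

For $Y\in\cV^\ell$ let $X_Y=\sum Y_i^{(m)}\partial/\partial u_i^{(m)}$, and let $\partial=X_{u'}$. Then $\ker\partial=\C$ and $\C\cap\partial\cV=0$. We write $\int a$ for the class of $a$ in $\cV/\partial\cV$. The Fr\'echet derivative is defined by $a_*Y=X_Y(a)$, and $\dagger$ is the adjoint for the nondegenerate pairing $\int Y\cdot\xi$ of vectors and covectors. Their Lie derivatives are
\[
L_GY=X_G(Y)-G_*Y,\qquad L_G\xi=X_G(\xi)+G_*^\dagger\xi ,
\]
and $L_G\delta a=\delta X_G(a)$.

Put $\cD=\cV_0[\partial]$. An even matrix differential operator $Q$ is \emph{nondegenerate} if $\bar Q$ is invertible as a pseudodifferential operator. Then $Q'\bar Q$ is diagonal with nonzero diagonal entries for some $Q'$ over $\cD$. Looking at terms of lowest odd degree, we see that $Q$ can be cancelled on the left in identities between polydifferential operators. Likewise $\ker Q\subset\cV^\ell$ embeds in $\ker\bar Q\subset\cV_0^\ell$, so it is finite dimensional. We also use the standard fact
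\begin{equation}\label{stable}
\text{every $\partial$-stable $\cV_0$-subspace of $\cV_0\otimes_\C W$ has the form $\cV_0\otimes_\C W'$.}
\end{equation}

\begin{definition}\label{def:sep}
Let $F$ be an even vector.
\begin{enumerate}
\item Suppose that $n\ge2$ and $w_1,\dots,w_\ell$ are integers with $\ord(\bar F_*)_{ij}\le n+w_i-w_j$. The matrix $S$ of the coefficients of $\partial^{n+w_i-w_j}$ in $(\bar F_*)_{ij}$ is a \emph{separant of order $n$}. Here $\bar F_*$ is the body of $F_*$.
\item Let $\Theta_k$ be the body of $(X_F^ku)_*$. We call $F$ \emph{dispersive} if $\ord\Theta_k-k$ is not bounded above.
\end{enumerate}
\end{definition}

Since $\Theta_{k+1}=X_F(\Theta_k)+\Theta_k\bar F_*$, the coefficients of $\partial^{nk+w_i-w_j}$ in $\Theta_k$ form the matrix $S^k$. So $F$ is dispersive if $S$ is not nilpotent.

\subsection{Poisson pencils}

\begin{definition}
Let $A,B$ be even $\ell\times\ell$ differential operators with $B$ nondegenerate. The pair $(A,B)$ is \emph{involutive} if $A^\dagger B+B^\dagger A=0$ and there is a bidifferential operator $\Gamma$ such that
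\begin{equation}\label{bracket}
[\alpha,\beta]=X_{A\alpha}(\beta)-X_{A\beta}(\alpha)+\Gamma(\alpha,\beta)
\end{equation}
satisfies
\begin{equation}\label{dorfman}
\begin{split}
A[\alpha,\beta]&=L_{A\alpha}(A\beta),\\
B[\alpha,\beta]&=L_{A\alpha}(B\beta)-\big((B\alpha)_*-(B\alpha)_*^\dagger\big)A\beta .
\end{split}
\end{equation}
We call $H=AB^{-1}$ a \emph{Poisson structure} if moreover $Q_1A+Q_2B=1$ for some differential operators $Q_1,Q_2$. It is \emph{local} if $B=1$.
\end{definition}

This is the description by Dirac structures \cite{Dor}. The right sides of \eqref{dorfman} form the Dorfman bracket, so \eqref{bracket} is a Lie bracket. Local Poisson structures are the same as PVA brackets \cite{BDK}. For even variables, the general definition describes the rational Poisson structures of \cite{DK} in lowest terms. The equality $G=H\delta h$ means that $G=A\alpha$ and $\delta h=B\alpha$ for some $\alpha\in\cV^\ell$. On functionals for which such an $\alpha$ exists, $\{\int h,\int g\}_H=\int X_G(g)$ is well defined and skew-symmetric.

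Let $H=A_HB^{-1}$ and a local $K$ be Poisson structures. For $P=aH+bK$ put $A_P=aA_H+bKB$. We call $H,K$ \emph{compatible} if $(A_P,B)$ is involutive for all $P=H+cK$. The second line of \eqref{dorfman} shows that $\Gamma$ is then linear in $P$. By polynomiality, $(A_P,B)$ is involutive for every $P$.

A vector $G$ \emph{preserves the pencil} if there is a differential operator $E_G$ with
\begin{equation}\label{preserve}
L_G\circ B=B\circ(X_G+E_G),\qquad L_G\circ A_P=A_P\circ(X_G+E_G)
\end{equation}
for all $P$. Cancelling $B$, we see that $G\mapsto X_G+E_G$ is an action by derivations of \eqref{bracket}. Every bi-Hamiltonian $G$ preserves the pencil. Indeed, if $G=A_H\alpha$ with $B\alpha=\delta h$, then $[\alpha,\cdot\,]$ gives \eqref{preserve} for $B$ and $A_H$. The same argument for $K$ gives $L_G\circ K=K\circ L_G$.

From now on the pencil is nondegenerate and $F$ is bi-Hamiltonian. Let $\fz$ be the Lie superalgebra of all vectors which preserve the pencil and commute with $F$. It contains $F$ and $u'$ as central elements. We denote the element $u'$ by $\partial$; for it $E_{u'}=-\partial$.

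\subsection{Fixed poles}
Choose a basis $P_0,P_1$ of the pencil. Put $A_i=A_{P_i}$ and $A=A_0+zA_1$. Since $A=a(z)A_H+b(z)KB$ with $a\ne0$, we have
\begin{equation}\label{bezout}
Q_1A+Q_2B=1
\end{equation}
for some differential operators over $\cV\otimes\C(z)$. The ring $\cR=\cV_0\otimes\C(z)$ is a localization of $\cV_0[z]$, hence a principal ideal domain.

Let $\theta_1,\dots,\theta_\ell$ be the standard basis of the module of rows $\cD^\ell$. Extend $X_F$ to a derivation $\partial_t$ of this module by $\partial_t\theta=-\bar E_F\theta$. By \eqref{preserve},
\begin{equation}\label{dt}
\partial_t(\bar A_P\theta)=\bar F_*\bar A_P\theta,\qquad
\partial_t(\bar B\theta)=-\bar F_*^\dagger\bar B\theta .
\end{equation}
So $\partial_t$ acts on $M=\cD[z]^\ell/\cD[z]^\ell\bar A$. Put $M_\cR=M\otimes_{\C[z]}\C(z)$.

\begin{lemma}\label{lem:poles}
The pencil has fixed poles if and only if $M_\cR$ is finitely generated over $\cR$. In that case $M_\cR$ is free.
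\end{lemma}

\begin{proof}
Having fixed poles means that $\bar A^{-1}$ has coefficients in $\cR$. Then each row $a$ is congruent to $a-(a\bar A^{-1})_+\bar A$, which has order less than $\ord\bar A$. Conversely, if $M_\cR$ is finitely generated, each $\theta_i$ satisfies a monic equation. So a left multiple of $\bar A$ is diagonal and monic, and $\bar A^{-1}$ has coefficients in $\cR$. Finally, the annihilator of the torsion submodule of $M_\cR$ is a nonzero $\partial$-stable ideal. By \eqref{stable} it is $\cR$.
\end{proof}

\begin{proposition}\label{prop:i-ii}
In Theorem \ref{main}, (i) implies (ii).
\end{proposition}

\begin{proof}
We already know that $F$ is dispersive. Let $M'\subset M$ be generated by $\vartheta=\bar B\theta$. By \eqref{bezout} it spans $M_\cR$. Let $M'_m$ be the $\cV_0[z]$-span of the $\partial^j\vartheta_i$ with $j-w_i\le m$, and put $\gr_m=M'_m/M'_{m-1}$.

Let $m$ be large. The maps $\partial:\gr_m\to\gr_{m+1}$ are surjective, hence bijective by the Noetherian property. Since $M$ has finite rank over $\cV_0[z]$, the space $\gr_m$ is finite dimensional over $\cV_0$. By \eqref{dt} and the invertibility of $S$, the map $\partial_t:\gr_m\to\gr_{m+n}$ is surjective, hence bijective.

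On $N_m=M'_m/M'_{m-2}$ define $\nu$ as the composition
\[
N_m\to\gr_m\xrightarrow{\ \partial^{-1}\ }\gr_{m-1}\subset N_m .
\]
Then $N_m$ is free over $\cV_0[\nu]/(\nu^2)$. Let $q_m$ be the characteristic polynomial of $z$ on $N_m$ over this ring. The bijections $\partial:N_m\to N_{m+1}$ and $\partial_t:N_m\to N_{m+n}$ commute with $z$ and $\nu$. The first is semilinear for $a\mapsto a+\nu a'$. The second is linear, because $n\ge2$. Therefore
\[
q_m=q_{m+n}=q_m+n\nu\,q_m',
\]
where the prime differentiates the coefficients. So $q_m$ modulo $\nu$ is a polynomial $q$ with complex coefficients. Since $q(z)$ kills $\gr_m$ for all large $m$, the module $M_\cR$ is finitely generated.
\end{proof}

We assume (ii) until Theorem \ref{main} is proved.

\section{The Lie algebroid of a pencil}\label{sec:algebroid}

\subsection{Formal jets}
Let $\cL=\bigcup_e\cV(\!(z^{1/e})\!)$, and let $v$ be the least exponent of a series. A series is \emph{integral} if $v\ge0$; such series form the ring $\cL^\circ$. Let $\cL_0$ and $\Bbbk$ be the fields of Puiseux series over $\cV_0$ and $\C$. Both are algebraically closed. The subring
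\[
\cO=\cV\otimes_\C\Bbbk\subset\cL
\]
consists of the series whose coefficients span a finite dimensional complex space.

Let $J=\bigcup_e\cV(\!(z^{1/e})\!)[[y]]^\ell$. Its coordinates are the Taylor coefficients $\theta_i^{(m)}(\alpha)=\partial_y^m\alpha_i(0)$, and $e_{i,m}$ are the dual monomials. Let $J^\circ$ be the set of jets with integral coordinates. The jets in $J^b=\bigcup_Nz^{-N}J^\circ$ are called \emph{bounded}.

A polydifferential operator acts on $J$ by replacing $\partial$ with $\partial_y$ and each coefficient $a$ with $e^{y\partial}a$. This action is $\cL$-multilinear and compatible with $\nabla=\partial-\partial_y$. We identify $a\in\cL^\ell$ with the horizontal jet $e^{y\partial}a\in\ker\nabla$. A multilinear map on $J$ is \emph{finite} if each coordinate of its value is a polynomial over $\cO$ in the coordinates of the arguments.

\begin{lemma}\label{lem:jets}\hfill
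\begin{enumerate}
\item The map $A:J\to J$ has a finite right inverse. Its kernel $\g$ is free of finite rank over $\cL$, with finite coordinate functions. All these data can be chosen over $\cV\otimes\C(z)$. The body $V$ of $\g$ is $\ker\bar A$, the dual of $\cL_0\otimes_\cR M_\cR$.
\item The map $A:J^\circ\to J^\circ$ has a right inverse. Its kernel $\g^\circ$ is free of finite rank over $\cL^\circ$ and reduces onto $\ker A_0$ at $z=0$. The body of $\g\cap J^b$ is the space $V^b$ of bounded elements of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:poles}, $\cR[\partial]^\ell\bar A$ has a free complement of finite rank in $\cR[\partial]^\ell$. In the resulting decomposition $a=b\bar A+c$ we have $\ord b\le\ord a+C$. Dualizing gives (1) for $\bar A$, with a right inverse $R$ which lowers the degree in $y$ by at most $C$.

Write $A=\bar A+N=\bar A(1+RN)$. Give weight $1$ to $y$, weight $-m$ to each odd $u_i^{(m)}$, and weight $0$ to $\cR$. The operator $RN$ raises the odd degree and lowers the weight by a bounded amount. A nonzero product of $k$ odd variables has weight at most $k-k^2/2\ell$. Hence $(RN)^ke_{i,m}$ has order at least $m+k^2/2\ell-Ck$ in $y$. So the geometric series gives a finite inverse of $1+RN$, with body $1$. This proves (1).

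The same argument applies to $A_0$ and gives a right inverse $R_0$ over $\cV$. Now $A=A_0(1+zR_0A_1)$, and the last factor is invertible on $J^\circ$. This proves (2).
\end{proof}

\begin{lemma}\label{lem:flat}
A $\nabla$-horizontal linear form on $V$ which vanishes on $V^b$ is zero.
\end{lemma}

\begin{proof}
Represent it by a row $a\in\cL_0[\partial]^\ell$. Then $\partial\circ a=b\bar A$ for some row $b$. Subtracting a multiple of $\bar A$ from $a$, we may assume that $b$ is a row of functions. Suppose that $b\ne0$. After multiplication by a power of $z$, the row $b$ is integral and $b(0)\ne0$. Then $a$ is integral too. By Lemma \ref{lem:jets}(2), $a(0)$ vanishes on $\ker\bar A_0$, so $a(0)=c\bar A_0$. This gives $\partial\circ c=b(0)$, which is impossible. Hence $b=0$ and $a=0$.
\end{proof}

\subsection{The algebroid and its isotropy}
For $Y\in J^b$, the formula $X_Y=\sum\theta_i^{(m)}(Y)\,\partial/\partial u_i^{(m)}$ defines a derivation of $\cL$. It acts on $J$ coefficientwise, commutes with $\partial_y$, and satisfies
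\begin{equation}\label{rules}
X_Y(e^{y\partial}a)=a_*Y\quad(a\in\cV),\qquad [X_Y,X_Z]=X_{X_Y(Z)-X_Z(Y)} .
\end{equation}
Put
\[
\cA=\{\alpha\in J\mid A\alpha\in J^b\},\qquad \cB=\cA\oplus(\cL\otimes\fz),\qquad \cB^b=J^b\oplus(\cL\otimes\fz).
\]
Let $\alpha\in\cA$ act on $\cL$ by $X_{A\alpha}$ and $G\in\fz$ by $X_G$. This action is the \emph{anchor}. Define the bracket by \eqref{bracket} on $\cA$, by the bracket of $\fz$, by $[G,\alpha]=X_G(\alpha)+E_G\alpha$, and by the Leibniz rule. In particular $[\partial,\alpha]=\nabla\alpha$. Finally put
\[
\hg=\{aF+\beta\mid a\in\cL,\ \beta\in\cA,\ A\beta=-a\,e^{y\partial}F\}.
\]
This is the kernel of the anchor on $\cA\oplus\cL F$. By Lemma \ref{lem:jets}, both $\hg$ and $\hg^b=\hg\cap\cB^b$ are free of finite rank, and $\hg$ is defined over $\cV\otimes\C(z)$.

Since $A^\dagger B+B^\dagger A=0$, there is a unique symmetric bidifferential operator with
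\begin{equation}\label{form}
\partial\langle\alpha,\beta\rangle=A\alpha\cdot B\beta+A\beta\cdot B\alpha .
\end{equation}
On $\g$ its values do not depend on $y$, so it is an $\cL$-valued bilinear form.

\begin{proposition}\label{prop:algebroid}
The module $\cB$ is a Lie algebroid (a Lie--Rinehart superalgebra) over $\cL$, with subalgebroids $\cA$ and $\cB^b$. The submodules $\g\subset\hg$ are ideals, and $[\hg,\hg]\subset\g$. The form on $\g$ is $\cB$-invariant, and its body is nondegenerate on $V$.
\end{proposition}

\begin{proof}
Consider the first line of \eqref{dorfman}, the Lie axioms for \eqref{bracket}, and the identities expressing the action of $\fz$. In each of them, the terms in which a vector field differentiates an argument cancel, and what remains is an identity of polydifferential operators. By \eqref{rules} the same cancellation takes place for jets. This proves the first sentence. The second holds because $F$ is central in $\fz$ and the anchor is a homomorphism.

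For $\gamma\in\cV^\ell$ put $Y=A\gamma$ and $\Omega=(B\gamma)_*-(B\gamma)_*^\dagger$. Define bidifferential operators by
\[
\partial b_1(Z,\xi)=Y_*Z\cdot\xi-Z\cdot Y_*^\dagger\xi,\qquad
\partial b_2(Z,Z')=Z\cdot\Omega Z'+Z'\cdot\Omega Z .
\]
Then
\begin{multline*}
X_Y\langle\alpha,\beta\rangle-\langle[\gamma,\alpha],\beta\rangle-\langle\alpha,[\gamma,\beta]\rangle\\
=b_1(A\alpha,B\beta)+b_1(A\beta,B\alpha)+b_2(A\alpha,A\beta),
\end{multline*}
because both sides have the same derivative by \eqref{dorfman} and \eqref{form}. Taking for $\alpha,\beta,\gamma$ differential indeterminates independent of $u$, we get an identity of tridifferential operators. Evaluate it on jets $\gamma\in\cA$ and $\alpha,\beta\in\g$. The right side vanishes, which proves invariance under $\cA$. For $Y\in\fz$ the proof is the same, with $\Omega=0$.

The radical of the form on $V$ is $\nabla$-stable. Over a differential field extension of $\cL_0$ it is spanned by horizontal jets $e^{y\partial}a$, with $\bar Aa=0$. The row $\langle a,\cdot\,\rangle$ vanishes on $V$, so it equals $b\bar A$. By \eqref{form}, the row of functions $\bar Ba$ equals $\partial\circ b$. Hence $\bar Ba=0$, and $a=0$ by \eqref{bezout}.
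\end{proof}

\subsection{Forms}
Let $d$ be the Chevalley--Eilenberg differential on $\cL$-multilinear alternating forms on $\cB$, and let $L_\partial=d\iota_\partial+\iota_\partial d$. Both $d$ and $L_\partial$ also act on forms on $\cA$ and preserve the finite ones. On finite forms, $L_\partial$ is the total derivative of polynomials in the $\theta_i^{(m)}$, so it is injective in positive degree. We call a form on $\cB$ \emph{finite} if it and all its contractions with elements of $\fz$ are finite on $\cA$.

A $1$-form $\zeta$ is \emph{continuous} if $\inf v(\zeta(y^mJ^\circ))\to\infty$ as $m\to\infty$. Its restriction to $J^b$ is then determined by the values $\zeta(e_{i,m})$. Since $\nabla e_{i,m+1}=-e_{i,m}$, we get
\begin{equation}\label{invert}
\zeta(e_{i,m})=\sum_{j\ge0}(-\partial)^j\,(L_\partial\zeta)(e_{i,m+j+1}).
\end{equation}
For $\alpha\in\cA$ and $\rho=aF+\beta\in\hg$ we have
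\begin{equation}\label{adrho}
[\alpha,\rho]=X_{A\alpha}(a)F+X_{A\alpha}(\beta)-aE_F\alpha+\Gamma(\alpha,\beta).
\end{equation}
So the coordinates of $\ad\rho:\cB\to\hg$ are continuous $1$-forms. They are finite if $\rho$ has coordinates in $\cO$.

\section{Dispersion and the isotropy superalgebra}\label{sec:disp}

Let $\fe$ and $\fe^b$ be the even parts of the bodies of $\hg$ and $\hg^b$. They are finite dimensional Lie algebras over $\cL_0$, acting on $V$ and $V^b$ respectively. By Lemma \ref{lem:jets}(2) there is an even $\psi\in J^\circ$ such that $\rho_F=F-\psi$ lies in $\hg^b$. Since $\ad\rho_F$ preserves $\g^\circ$, the eigenvalues of $\bar\rho_F$ on $V^b$ are integral.

\subsection{An eigenvalue with a pole}

\begin{proposition}\label{prop:pole}
The basis $P_0,P_1$ can be chosen so that $\bar\rho_F$ has a non-integral eigenvalue on $V$.
\end{proposition}

\begin{proof}
Suppose that all eigenvalues are integral for every basis. We show that $F$ is not dispersive. In Steps 1--3 the basis is fixed.

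\emph{Step 1: slopes.} Let $\mathfrak b$ be the Lie algebra of even elements of $J^\circ\oplus\cL^\circ\partial\oplus\cL^\circ F$. It acts on $\cL_0$ and on $V$. Decompose $V$ into indecomposable $\mathfrak b$-stable $\cL_0$-subspaces, and let $N$ be one of them. In a basis of $N$, an element $\xi\in\mathfrak b$ acts by its anchor plus a matrix $U(\xi)$. By \eqref{adrho}, $U$ is continuous, so its valuation is bounded below on $\mathfrak b$.

Let $X\in\{\partial,F\}$. We claim that in some basis $U(X)=z^{-\sigma}W$, where $\sigma\ge0$, the matrix $W$ is integral, and, if $\sigma>0$, the matrix $W(0)$ has a single eigenvalue, which is nonzero.

Take the minimal monic equations $X^r+\sum a_jX^{r-j}$ of the vectors of a basis. Let $\sigma$ be the maximum of $0$ and of all $-v(a_j)/j$. The iterates of these vectors under $z^\sigma X$ span a lattice, in which $U(X)=z^{-\sigma}W$ with $W$ integral. Suppose that $\sigma>0$. One of the companion matrices of $z^\sigma X$ is not nilpotent at $z=0$. So the powers of $z^\sigma X$ do not tend to zero, and $W(0)$ is not nilpotent.

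Suppose that $W(0)$ has two different eigenvalues. Split it into two blocks with disjoint spectra. Solving order by order in $z$, we find an integral change of basis after which $W=W_1\oplus W_2$. Then
\[
U_{21}([X,\xi])=X(U_{21}(\xi))+z^{-\sigma}\big(W_2U_{21}(\xi)-U_{21}(\xi)W_1\big).
\]
If $U_{21}(\xi)\ne0$, each application of $\ad X$ lowers its valuation by $\sigma$. This contradicts the lower bound. So $U_{21}=0$, and likewise $U_{12}=0$, contrary to indecomposability. The claim follows. We denote the slopes of $\partial$ and $F$ by $\sigma_N$ and $\tau_N$.

\emph{Step 2: $\tau_N\le\sigma_N$.} The $1$-form $\varphi=\operatorname{tr}U$ on $\mathfrak b$ is closed and continuous. A change of basis alters it by a logarithmic derivative, which is integral. Hence $v(\varphi(\partial))\ge-\sigma_N$, and $v(\varphi(F))=-\tau_N$ if $\tau_N>0$. Since $L_\partial\varphi=d(\varphi(\partial))$, formula \eqref{invert} gives $v(\varphi(\psi))\ge-\sigma_N$. The trace of $\bar\rho_F$ on $N$ is $\varphi(F)-\varphi(\psi)$, and it is integral by assumption. So $\tau_N\le\sigma_N$.

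\emph{Step 3: a local bound.} Localize $M$ at $z=0$, and let $M_m$ be spanned over the local ring by the $\theta_i^{(j)}$ with $j\le m$. We claim that
\begin{equation}\label{AR}
a\in M,\quad za\in M_m\quad\Longrightarrow\quad a\in M_{m+C}.
\end{equation}
Indeed, lift to rows and write $za=b+c\bar A$ with $\ord b\le m$. Then $c(0)\bar A_0=-b(0)$, so $\ord c(0)\le m+C$, and $a$ is represented by $z^{-1}(b+c(0)\bar A)$. Taking $b=0$ shows that $M$ is torsion free. So $M$ embeds in $V^*=\bigoplus N^*$, compatibly with $\partial$ and $\partial_t$.

Let $\Lambda_N\subset N^*$ be dual to the lattice found in Step 1 for $\partial$. Let $\Lambda_m$ be the span of $M_m$ over the integral elements of $\cL_0$. For some $m_0$ and $C$, the lattice $\Lambda_{m_0}$ contains all $z^C\Lambda_N$. By Step 1,
\[
\Lambda_{m_0+k}\supset\bigoplus_Nz^{C-k\sigma_N}\Lambda_N,\qquad
\partial_t^k\theta_i\in\bigoplus_Nz^{-C-k\tau_N}\Lambda_N ,
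\]
after enlarging $C$ to a suitable integer. By Step 2, $z^{2C}\partial_t^k\theta_i$ lies in $\Lambda_{m_0+k}\cap M=M_{m_0+k}$. Now \eqref{AR} gives $\partial_t^k\theta_i\in M_{k+C'}$ for all $k$.

\emph{Step 4: a global bound.} On the projective line of the pencil over $\cV_0$, let $\cM$ be the cokernel of the injective map
\[
\bar A:\cD^\ell\otimes\cO_{\mathbb P^1}(-1)\to\cD^\ell\otimes\cO_{\mathbb P^1}.
\]
Then $\cD^\ell$ embeds in $H^0(\cM)$. Let $\cM_m$ be the subsheaf generated by rows of order at most $m$. By Lemma \ref{lem:poles}, $\cM$ coincides with some $\cM_m$ outside finitely many complex points. Step 3 applies at each of these points, so $\partial_t^k\theta_i\in H^0(\cM_{k+C})$.

Put $\Phi_m=\cD^\ell\cap H^0(\cM_m)$. The module $\gr\Phi$ embeds in $H^0(\gr\cM)$. The latter is finitely generated over $\gr\cD$, because $\gr\cM$ is coherent on $\mathbb P^1\times\mathbb A^1$. So $\gr\Phi$ is finitely generated, and lifting its generators shows that the elements of $\Phi_m$ have order at most $m+C$. Hence $\ord\partial_t^k\theta_i\le k+C$ in $\cD^\ell$.

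By \eqref{dt}, $\Theta_k\bar A_0\theta=\partial_t^k(\bar A_0\theta)$. Since $A_0$ is nondegenerate, $\ord\Theta_k\le k+C$. So $F$ is not dispersive.
\end{proof}

We fix such a basis from now on.

\subsection{Elements with constant eigenvalues}

\begin{lemma}\label{lem:weights}
Let $\mathfrak a\subset\fe$ be a solvable subalgebra, stable under $\nabla'=\nabla-\ad a$ for some $a\in\fe$. Then every weight $\mu$ of $\mathfrak a$ on $V$ is horizontal: $\partial\mu(x)=\mu(\nabla'x)$.
\end{lemma}

\begin{proof}
By Lie's theorem, $\det_V(T-x)=\prod(T-\mu(x))^{m_\mu}$. This polynomial on $\mathfrak a$ is horizontal, because the action is compatible with $\nabla'$. So $\sum m_\mu(\nabla'\mu)/(T-\mu)=0$, and each $\nabla'\mu$ vanishes.
\end{proof}

\begin{definition}
An element of $\fe$ is \emph{admissible} if its eigenvalues on $V$ lie in $\Bbbk$. An even element of $\hg$ is admissible if its body is.
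\end{definition}

\begin{corollary}\label{cor:rho}
There are an admissible $\rho'\in\hg^b$ and a $\mathbb Q$-linear map $f:\Bbbk\to\mathbb Q$ which vanishes on the eigenvalues of $\bar\rho'$ on $V^b$, but not on all its eigenvalues on $V$.
\end{corollary}

\begin{proof}
A small $z$-adic perturbation of $\bar\rho_F$ gives a regular element $x$ of $\fe^b$ whose eigenvalues are integral on $V^b$, but not all integral on $V$. Its generalized null space $\mathfrak h$ is a Cartan subalgebra of $\fe^b$. Evaluating at $x$, we see that some weight of $\mathfrak h$ on $V$ is not a rational combination of the weights on $V^b$.

Choose $a\in\fe^b$ so that $\nabla'=\nabla-\ad a$ maps $x$ into $\mathfrak h$. For $x'\in\mathfrak h$ and large $k$,
\[
0=\nabla'(\ad x)^kx'\equiv(\ad x)^k\nabla'x'\pmod{\mathfrak h},
\]
so $\nabla'$ preserves $\mathfrak h$. By Lemma \ref{lem:weights} the weights are horizontal. A basis $\mu_1,\dots,\mu_p$ of their $\Bbbk$-span is therefore linearly independent over $\cL_0$. So we can choose $\bar\rho'\in\mathfrak h$ with any prescribed values $\mu_j(\bar\rho')\in\Bbbk$. Since $\Bbbk$ is uncountable, we can arrange that no nonzero rational combination of weights vanishes on $\bar\rho'$. Then $f$ exists, and we take any even lift $\rho'\in\hg^b$.
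\end{proof}

\section{Gradings and closed forms}\label{sec:forms}

\subsection{The form attached to an admissible element}

\begin{lemma}\label{lem:grading}
An admissible $\rho\in\hg$ defines a Lie grading $\cB=\bigoplus_{\mu\in\Bbbk}\cB_\mu$ by $\cL$-submodules. For $\mu\ne0$, the summand $\cB_\mu$ lies in $\g$ and its body is the generalized $\mu$-eigenspace of $\bar\rho$ on $V$. The $2$-form
\begin{equation}\label{omega}
\omega_\rho(\xi,\xi')=\sum_{\mu\ne0}f(\mu)\langle\xi_\mu,\xi'_{-\mu}\rangle
\end{equation}
is closed. It is finite if $\rho$ has coordinates in $\cO$.
\end{lemma}

\begin{proof}
The powers of a matrix $N$ over $\cL$ with zero body tend to zero. Indeed, write $N=N_1+N_2$, where $N_1$ collects the terms with exponents $\le0$. It involves finitely many odd variables, so a nonzero word in $N_1,N_2$ contains a bounded number of factors $N_1$. In particular, a matrix with invertible body is invertible, and an idempotent with zero body vanishes.

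Let $T=\ad\rho$. Choose polynomials $p_\mu$ over $\Bbbk$ such that $x_\mu=p_\mu(T)$ induces the spectral projector on the body of $\hg$. The convergent binomial series
\[
\pi_\mu=\tfrac12+\big(x_\mu-\tfrac12\big)\big(1+4(x_\mu^2-x_\mu)\big)^{-1/2}
\]
are commuting idempotents on $\hg$ with the same bodies as the $x_\mu$. So they are orthogonal and sum to $1$. For $\mu\ne0$, the operator $T$ is invertible on $\cB_\mu=\pi_\mu\hg$, hence $\cB_\mu\subset\g$. Extend $\pi_\mu$ to $\cB$ as $T^{-1}\pi_\mu T$, and let $\cB_0$ be the common kernel of these maps.

An element $\xi$ lies in $\cB_\mu$ if and only if, for every $m$, the element $(T-\mu)^k\xi$ lies in $\hg$ and has odd degree at least $m$ for large $k$. A bracket lowers the odd degree by at most one. So the Leibniz rule for $T$ gives $[\cB_\mu,\cB_\nu]\subset\cB_{\mu+\nu}$. In the same way, $\langle\g\cap\cB_\mu,\g\cap\cB_\nu\rangle=0$ unless $\mu+\nu=0$.

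Evaluate $d\omega_\rho$ on homogeneous elements $\xi_1,\xi_2,\xi_3$ of degrees $\mu_i$. Every term vanishes unless $\mu_1+\mu_2+\mu_3=0$ and some $\mu_i\ne0$. If $\mu_1=0$, we get
\[
f(\mu_2)\big(\xi_1\langle\xi_2,\xi_3\rangle-\langle[\xi_1,\xi_2],\xi_3\rangle-\langle\xi_2,[\xi_1,\xi_3]\rangle\big)=0
\]
by invariance. If no $\mu_i$ is zero, all $\xi_i$ lie in $\g$, and we get
\[
\big(f(\mu_1)+f(\mu_2)+f(\mu_3)\big)\langle[\xi_1,\xi_2],\xi_3\rangle=0 .
\]

If $\rho$ has coordinates in $\cO$, the matrix of $T$ on $\hg$ involves finitely many odd variables. Then $T$ satisfies a polynomial equation over $\Bbbk$, and the $\pi_\mu$ with $\mu\ne0$ are polynomials in $T$ without constant term. By \eqref{adrho}, $\omega_\rho$ is finite.
\end{proof}

Let $[\omega]$ denote the class of a $2$-form modulo differentials of even continuous $1$-forms.

\begin{lemma}\label{lem:homotopy}
The class $c(\bar\rho)=[\omega_\rho]$ depends only on $\bar\rho$. Moreover:
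\begin{enumerate}
\item $c$ is constant along any polynomial path of admissible elements of $\fe$ whose characteristic polynomial on $V$ is constant;
\item $c(x_1+x_2)=c(x_1)+c(x_2)$ if $x_1,x_2$ are admissible and commute.
\end{enumerate}
\end{lemma}

\begin{proof}
Lift a path as in (1), possibly a constant one, to a polynomial path $\rho_s$ in $\hg$ with prescribed lifts $\rho_0,\rho_1$. Extend scalars from $\cL$ to $\bigcup_e\cV[s](\!(z^{1/e})\!)$ and adjoin $\partial_s$ to $\cB$. The operator $\ad\rho_s$ still takes values in $\hg$, and the proof of Lemma \ref{lem:grading} applies. It gives a closed form $\omega$ on the enlarged algebroid. Therefore
\[
\omega_{\rho_1}-\omega_{\rho_0}=d\int_0^1\iota_{\partial_s}\omega\,ds .
\]
The integrand factors through $\ad\rho_s$, so the integral is continuous by \eqref{adrho}. This proves the first assertion and (1).

For (2), take a lift $\rho_1$ of $x_1$, and a lift $\rho_2$ of $x_2$ of degree zero for $\rho_1$. Then $\ad\rho_2$ preserves the first grading, so the two gradings form a bigrading. The component $\rho$ of $\rho_1+\rho_2$ of bidegree $(0,0)$ has body $x_1+x_2$ and preserves the bigrading. So it defines the total grading, and \eqref{omega} gives $\omega_\rho=\omega_{\rho_1}+\omega_{\rho_2}$.
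\end{proof}

\subsection{Finite representatives}

\begin{proposition}\label{prop:finite}
For every admissible $x\in\fe$, the class $c(x)$ contains a finite form.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to the radical.} Let $\fe=\fs\oplus\fr$ be a Levi decomposition, with radical $\fr$. Write
\[
x=x_s+x_n+r+r',
\]
where $x_s+x_n$ is a Jordan decomposition in $\fs$, the element $r\in\fr$ commutes with $\fs$, and $r'\in[\fs,\fr]$. All four terms lie in a solvable subalgebra, and $x_n,r'$ act nilpotently on $V$. By Lie's theorem, the characteristic polynomial is constant on the segment from $x$ to $x_s+r$.

On each generalized eigenspace of $r$, the trace of $x_s$ is zero. So the eigenvalues of $r$ are averages of eigenvalues of $x$. Hence $r$ and $x_s$ are admissible, and $c(x)=c(x_s)+c(r)$.

Take a Cartan subalgebra of $\fs$ containing $x_s$. Each element $w$ of its Weyl group $\mathsf W$ is induced by a product of exponentials of nilpotent elements. So $c(wx_s)=c(x_s)$ by Lemma \ref{lem:homotopy}(1). By part (2),
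\[
|\mathsf W|\,c(x_s)=c\Big(\sum_wwx_s\Big)=c(0)=0 .
\]
Thus $c(x)=c(r)$.

\emph{Step 2: the weights of the radical.} By Lemma \ref{lem:jets}, $\fe$ and $V$ come from free $\nabla$-stable $\cR$-modules $\fe_\cR$ and $V_\cR$. The radical is the orthogonal of $[\fe,\fe]$ for the Killing form. So it is $\nabla$-stable and spanned by a basis $r_1,\dots,r_m$ of the free $\cR$-module $\fr\cap\fe_\cR$.

The values $\mu(r_j)$ of the weights of $\fr$ on $V$ are roots of monic polynomials over $\cR$. They generate a finite $\cR$-algebra $\cR'\subset\cL_0$, which is $\partial$-stable by Lemma \ref{lem:weights}. Its fraction field defines a finite covering of $\mathbb P^1$ over $\cV_0$.

Let $\lambda\in\cV_0\setminus\C$. Expand an element of $\cR'$ in a Puiseux series in $z-\lambda$, at any point over $\lambda$. Negative exponents cannot occur, because $\cR$ is regular at $\lambda$. Since $\partial(z-\lambda)=-\lambda'\ne0$, each application of $\partial$ lowers the least non-integer exponent by exactly one. So non-integer exponents cannot occur either, and the covering is branched only over complex points.

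In characteristic zero, the fundamental group of a curve is unchanged by an extension of algebraically closed fields \cite[XIII, 4.6]{SGA}. Hence the covering comes from a complex curve $\Sigma$, and
\[
\cR'\subset\cV_0\otimes\C(\Sigma)\subset\cO_0:=\cV_0\otimes\Bbbk .
\]

\emph{Step 3.} Let $\mu_1,\dots,\mu_p$ be weights forming a basis of the $\Bbbk$-span of all weights of $\fr$. By Step 2 they define a map $\sum\cO_0r_j\to\cO_0^p$ with $\partial$-stable image. By \eqref{stable}, the image is $\cV_0\otimes W'$ for a $\Bbbk$-subspace $W'\subset\Bbbk^p$. Linear independence forces $W'=\Bbbk^p$. So some $r''\in\sum\cO_0r_j$ gives the same value as $r$ to every weight. The segment between them shows that $c(r)=c(r'')$. This class contains a finite form by Lemma \ref{lem:grading}.
\end{proof}

\section{Bi-Hamiltonian hierarchies}\label{sec:hier}

\subsection{The generating series}
Let $\rho'$ and $f$ be as in Corollary \ref{cor:rho}, and put $\omega'=\omega_{\rho'}$. The body of $\omega'$ is nonzero on $V$, because $\langle\ ,\ \rangle$ is nondegenerate there. On the other hand,
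\begin{equation}\label{basic}
\iota_\xi\omega'=0\qquad\text{for all }\xi\in\cB^b .
\end{equation}
Indeed, $\ad\rho'$ maps $\cB^b$ into $\hg^b$. If $f(\mu)\ne0$, the idempotent $\pi_\mu$ has zero body on $\hg^b$, so it vanishes there.

By Proposition \ref{prop:finite} there are a finite closed form $\omega$ and an even continuous $1$-form $\eta$ with $\omega-\omega'=d\eta$. We define
\[
h=\eta(\partial)\in\cL .
\]

\begin{proposition}\label{prop:h}
The series $h$ has the following properties.
\begin{enumerate}
\item $X_G(h)\in\cO+\partial\cL$ for every $G\in\fz$.
\item There is $\alpha\in\cL^\ell$ with $B\alpha\equiv\delta h$ and $A\alpha\equiv0$ modulo $\cO^\ell$.
\item The coefficients of $\delta h$ span an infinite dimensional space.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{basic},
\begin{equation}\label{Leta}
L_\partial\eta=\iota_\partial\omega+dh .
\end{equation}
Evaluating on $G\in\fz$ gives $X_G(h)=\partial\eta(G)-\omega(\partial,G)$, which is (1).

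Now evaluate \eqref{Leta} on $e^{y\partial}a$ with $a\in\cV^\ell$. The value of $\iota_\partial\omega$ is a differential operator over $\cO$ applied to $a$. So there is $Y\in\cO^\ell$ with $\int a\cdot A^\dagger\delta h=\int a\cdot Y$ for all $a$. Hence $A^\dagger\delta h\in\cO^\ell$. Using \eqref{bezout}, put
\[
\mathsf i=\binom AB,\quad \mathsf j=(B^\dagger,A^\dagger),\quad \mathsf r=(Q_1,Q_2),\quad
\mathsf s=(1-\mathsf i\mathsf r)\binom{Q_2^\dagger}{Q_1^\dagger}.
\]
The square matrices $\binom{\mathsf r}{\mathsf j}$ and $(\mathsf i,\mathsf s)$ have product $1$. Their bodies are defined over a skew field, so they are inverse to each other. Thus the idempotent $1-\mathsf i\mathsf r-\mathsf s\mathsf j$ has zero body, and it vanishes. Applying it to $\binom0{\delta h}$ gives (2), with $\alpha=Q_2\delta h$.

Suppose that (3) fails. Then $h=\tilde h+g$ with $\tilde h\in\cO$ and $\delta g=0$. Integrating by parts in each coefficient of $g$, we find a continuous linear form $\vartheta$ on $J^b$ with $X_Y(g)=\partial\vartheta(Y)-\vartheta(\nabla Y)$. So on $\cA$ we have
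\[
L_\partial(\eta-\vartheta\circ A)=\kappa:=\iota_\partial\omega+d\tilde h ,
\]
and $\kappa$ is finite. By \eqref{invert}, the form $\eta-\vartheta\circ A$ agrees on $J^b$ with a finite form $\tilde\eta$, and $L_\partial\tilde\eta=\kappa$. The finite form $\omega-d\tilde\eta$ on $\cA$ is killed by $L_\partial$, so it is zero.

On $\g$ the form $\zeta=\eta-\tilde\eta$ is horizontal, and it vanishes on $\g\cap J^b$. By Lemma \ref{lem:flat} its body vanishes on $V$. But for $a,b\in\g$,
\[
\omega'(a,b)=(d\tilde\eta-d\eta)(a,b)=\zeta([a,b]).
\]
So the body of $\omega'$ vanishes on $V$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:i-ii} we may assume (ii). Write $P_0+zP_1=aH+bK$ and put $\lambda=-b/a\in\C(z)^\times$. Proposition \ref{prop:h}(2) gives
\begin{equation}\label{almost}
B\alpha\equiv\delta h,\qquad A_H\alpha\equiv K\delta(\lambda h)\pmod{\cO^\ell}.
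\end{equation}
These congruences remain true after multiplication by $\lambda^{-1}$.

Let $\mathcal U$ be the space of finite linear combinations of the maps $\cL\to\cV$ which extract the coefficient of a power of $z$. For each $o\in\cO$, the condition $p(o)=0$ on $p\in\mathcal U$ has finite codimension. So on a subspace $\mathcal U_1$ of finite codimension, \eqref{almost} gives equalities
\[
G_p:=K\delta p(h)=H\delta p(\lambda^{-1}h),\qquad
G'_p:=K\delta p(\lambda h)=H\delta p(h).
\]
By Proposition \ref{prop:h}(1), we can also require $\int X_Fp(h)=\int X_Fp(\lambda h)=0$ on $\mathcal U_1$. Then $G_p$ and $G'_p$ are bi-Hamiltonian and commute with $F$. So they lie in $\fz$. By Proposition \ref{prop:h}(3), and because $\ker K$ is finite dimensional, the map $p\mapsto G_p$ has infinite rank.

Suppose that $p_1,\dots,p_{k-1}\in\mathcal U_1$ have been chosen. By Proposition \ref{prop:h}(1), the conditions
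\[
\textstyle\int X_{G_{p_j}}p(h)=\int X_{G'_{p_j}}p(h)=0,\qquad j<k,
\]
have finite codimension. So some $p_k\in\mathcal U_1$ satisfies them and has $G_{p_k}$ outside the span of the earlier $G_{p_j}$. Put $h_k=p_k(h)$. The conditions say that $\int h_j$ and $\int h_k$ are in involution for $K$ and for $H$. They also give $L_{G_{p_j}}G_{p_k}=K\delta X_{G_{p_j}}(h_k)=0$.
\end{proof}

By shrinking $\mathcal U_1$, we can make all the $\int h_k$ invariant under any given finite subset of $\fz$.

\subsection{Polynomial and supersymmetric integrals}
In this subsection $\cV_0$ is the field of algebraic functions.

\begin{proposition}\label{prop:poly}
Suppose that $F\in\cP^\ell$ has a separant of order $n\ge2$ with determinant in $\C^\times$. If $g\in\cV$ and $\int X_F(g)=0$, then $\delta g\in\cP^\ell$.
\end{proposition}

\begin{proof}
We have $L_F\delta g=0$. Suppose that the components of $\delta g$ of odd degree less than $k$ are polynomial, and let $\xi$ be the component of degree $k$. Then
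\begin{equation}\label{cosym}
X^0(\xi)+\bar F_*^\dagger\xi\in\cP^\ell ,
\end{equation}
where $X^0$ is the part of $X_F$ which preserves the odd degree.

Let $\phi$ be an irreducible polynomial in the even variables. Expand elements of $\cV$ in Puiseux series in $\phi$, along any branch over $\phi=0$. Let $o(m)$ be the maximum of $0$ and of the pole orders of the $\partial^j\xi_i$ with $j-w_i\le m$. The derivation $X^0$ commutes with $\partial$ and raises pole orders by at most one. Differentiate \eqref{cosym} and solve for the top derivatives, using that $S^{-1}$ is polynomial. For large $m$ this gives
\[
o(m)\le\max\big(o(m-n)+1,\ o(m-1)\big),
\]
so $o(m)\le m/n+C$.

On the other hand, $\phi$ does not divide $\phi'$. So $\partial$ lowers the least exponent outside $\mathbb Z_{\ge0}$ by exactly one. If $\xi$ had such an exponent, we would get $o(m)\ge m-C$, a contradiction.

The coefficients of $\xi$ are thus algebraic functions on an affine space, with neither poles nor branching along any hypersurface. By purity of the branch locus and simple connectedness of affine space, they are polynomials.
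\end{proof}

\begin{proof}[Proof of Theorem \ref{susy}]
A SUSY PVA bracket induces a PVA bracket for $\partial=D^2$, given by its terms of odd degree in $\chi$; see \cite{HK} and \cite[Section 2]{CS}. By sesquilinearity, $D$ is a derivation of this PVA bracket, and $\{g_\chi\,\cdot\,\}|_{\chi=0}$ is the Hamiltonian flow of $\int Dg$. So Theorem \ref{main}(i) applies, and $D\in\fz$. We choose the $\int h_k$ invariant under $D$.

By Proposition \ref{prop:poly}, $\delta h_k$ is polynomial. By the homotopy formula we may replace $h_k$ with an even polynomial having the same variational derivative. Note that $\cP\cap\partial\cV=\partial\cP$, since a polynomial with zero variational derivative lies in $\C+\partial\cP$. Hence $Dh_k\in D^2\cP$. So, up to a constant, $h_k=Dg_k$ with $g_k\in\cP$ odd. The super Hamiltonian flows of $g_k$ are the Hamiltonian flows of $h_k$.

Let $X$ be either $X_F$ or the flow of some $g_j$ for one of the brackets. Then $DX(g_k)=X(h_k)\in D^2\cP$. Since $X(g_k)$ is odd, it lies in $D\cP$. So the classes of the $g_k$ in $\cP/D\cP$ are integrals of motion in involution.
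\end{proof}

\section{Examples}

\begin{example}
For the KdV equation take $P_0=\partial$ and $P_1=\partial^3+2u\partial+u'$. Then $V\cong\mathfrak{sl}_2$ and $V^b$ is one dimensional. The radical of $\fe$ acts trivially on $V$, so we can take $\omega=0$. Then $(P_0+zP_1)\delta h=0$ exactly, and we recover the usual recursion.
\end{example}

\begin{example}\label{ex:linear}
Let $K=\partial^3-\partial$, $H=\partial^5$, and
\[
F=u^{(7)}-u^{(5)}=H(u''-u)=K(u^{(4)}).
\]
The recursion \eqref{LM} stops in both directions. Indeed, comparing Fr\'echet derivatives shows that $H(u^{(4)})=\partial^9u$ is not in $K\cV$, and that $K(u''-u)=\partial(\partial^2-1)^2u$ is not in $H\cV$. Theorem \ref{main} still applies. Here $\g$ is abelian, and the grading comes from the outer derivation $\ad\rho_F$. This is the reason for working with $\hg$ rather than $\g$.
\end{example}

\begin{example}
The system
\[
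u_t=u^{(5)}+10uu'''+25u'u''+20u^2u'+v^2v',\qquad v_t=(u''v+4u^2v)'
\]
is bi-Hamiltonian \cite{DKT} for the operators
\[
H=\begin{pmatrix}\partial^3+2u\partial+u'&v\partial\\ \partial\circ v&0\end{pmatrix},\qquad
K=\begin{pmatrix}0&\partial\circ v^{-2}\\ v^{-2}\partial&-v^{-2}Q\circ v^{-2}\end{pmatrix},
\]
where $Q$ is a certain monic operator of order five. The separant $\operatorname{diag}(1,0)$ is singular but not nilpotent. Both operators are nondegenerate, and
\[
H+zK=\operatorname{diag}(\partial^3,-zv^{-4}\partial^5)\big(1+O(\partial^{-1})\big).
\]
So the pencil is nondegenerate, and $z=0$ is the only pole. Integrability, proved in \cite{DKT} by a detailed study of the recursion, follows from Theorem \ref{main}(ii).
\end{example}

\end{document}
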